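\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}

\title{Maximal contributions of flavor violating Higgs decays to $pp\to WW$
in two Higgs doublet models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
The cascade $pp\to H\to\nu_4\nu_\mu\to W\mu\nu_\mu$ was shown to mimic a $WW$ cross section of 10~pb or more at 8~TeV, and two Higgs doublet models with vectorlike leptons were proposed as its origin. We determine analytically how large the effect can be in these models. For any number of vectorlike singlets and doublets, we bound the $H-\nu_4-\nu_\mu$ coupling by the deviation of the $W-\mu-\nu_\mu$ coupling from its standard value. We then maximize the rate of top-induced gluon fusion in all eight models with natural flavor conservation. With singlet leptons the contribution is at most 1.2~pb in six models, including the type-II model studied so far. The overall maximum, 3.7~pb, occurs in the neutrinophilic model. These bounds are sharp at fixed mixing and are stronger than the original collider limits in the whole mass plane. TeV scale doublets with Yukawa couplings up to one raise them to 2.6 and 6.3~pb.
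}

\begin{document}
\maketitle

\section{Introduction}
\label{sec:intro}

In 2014 the $pp\to WW$ cross section measured by ATLAS at 8~TeV~\cite{atlas8} exceeded the next-to-leading order Standard Model (SM) prediction by $(13\pm6)$~pb. The excess has not persisted. At 13~TeV, for example, CMS finds~\cite{cms13}
\begin{align}
\sigma(pp\to WW)_{\rm exp}=117.6\pm6.8~{\rm pb}\;,
\end{align}
in agreement with the SM. This measurement still leaves room for new physics at the 10\% level.

Derm\'i\v{s}ek, Lunghi and Shin~\cite{DLS1} showed that an effect of this size can come from a second Higgs boson $H$ and a heavy neutral lepton $\nu_4$, through
\begin{align}
pp\to H\to\nu_4\nu_\mu\to W\mu\nu_\mu\to\ell\nu_\ell\mu\nu_\mu\;.
\label{eq:process}
\end{align}
They assumed a SM-like gluon fusion rate and no $HWW$ coupling, and left the branching ratios free. For $m_H\in[130,250]$~GeV and $m_{\nu_4}\geq120$~GeV they found that contributions of 10~pb survive the $H\to WW$ and $H\to\gamma\gamma$ searches in a large region. They suggested that the required couplings arise from the mixing of vectorlike leptons in a two Higgs doublet model (2HDM).

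That suggestion has been studied by numerical scans of one model, the type-II 2HDM with one vectorlike family. Refs.~\cite{DLS2,DLS3} found contributions close to the experimental limits at small $\tan\beta$, with ${\rm BR}(H\to\nu_4\nu_\mu)$ as large as 50\%. They also identified the muon lifetime as the main constraint on the mixing. Ref.~\cite{DKLMS} considered $m_H\geq300$~GeV and $\tan\beta\geq1$. It found that precision and $\tau\tau$ data keep the cascade branching ratio of a singlet-like $\nu_4$ below about 5\%. These studies leave open whether more leptons, or other Yukawa assignments, allow larger rates.

Here we answer this question in closed form for all 2HDMs with natural flavor conservation~\cite{GW}. For neutral singlets, the relation between Higgs couplings and neutrino mixing is well known~\cite{Pilaftsis,DFM,AF}. Doublets add a term that appears, in a small mixing expansion for one family, in ref.~\cite{DLS2}. We bound the exact coupling for any number of singlets and doublets, and use this bound to find the largest rate in each model. \emph{With two Higgs doublets, the product of the top and neutral lepton coupling factors of $H$ is either $\cot^2\beta$ or one. The decay in eq.~(\ref{eq:process}) can therefore be enhanced by $\tan\beta$ only at the expense of production.}

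Our bounds concern these complete models. If the $H-\nu_4-\nu_\mu$ coupling is treated as a free parameter, we do not improve on ref.~\cite{DLS1}. We work at tree level in the new lepton couplings and perform no simulation; acceptances are taken from ref.~\cite{DLS1}.

Section~\ref{sec:strategy} defines the models and states the bound on the coupling. Section~\ref{sec:max} derives the maximal contributions. Section~\ref{sec:ref} discusses the reference point of ref.~\cite{DLS1} and $H\to\tau\tau$, and section~\ref{sec:concl} concludes. Two derivations are given in the appendices.

\section{Strategy of the analysis}
\label{sec:strategy}

The doublets $\Phi_{1,2}$ have vacuum expectation values $v_{1,2}/\sqrt2$, with $v=(v_1^2+v_2^2)^{1/2}=246$~GeV and $t\equiv\tan\beta=v_2/v_1$. Up quarks couple to $\Phi_2$. Down quarks, charged leptons and neutral leptons each couple to a single doublet.

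Among the charged fermions, $\Phi_1$ couples to none in type I, to down quarks and charged leptons in type II, to charged leptons in type X, and to down quarks in type Y~\cite{Branco}. We add a subscript, 1 or 2, for the doublet $\Phi_N$ that couples to neutral leptons. This gives eight models. Refs.~\cite{DLS2,DLS3,DKLMS} studied ${\rm II}_2$, and ${\rm I}_1$ is the neutrinophilic model~\cite{Ma}.

Following ref.~\cite{DLS1}, we take the light Higgs boson $h$ to be SM-like. Each Yukawa coupling of $H$ is then that of $h$ times a factor $\zeta_f$, where $|\zeta_f|=1/t$ for $\Phi_2$ and $|\zeta_f|=t$ for $\Phi_1$.

We add any number of vectorlike doublets, charged singlets and neutral singlets, all carrying muon number. Their masses and Yukawa couplings are arbitrary complex matrices, and $\nu_\mu$ is the only massless state in this sector. We write the magnitude of the $W-\mu-\nu_\mu$ coupling as $(g/\sqrt2)\sqrt{1-\delta}$. For the heavy neutral leptons $\nu_a$, with masses $m_a$, we define
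\begin{align}
{\cal L}\supset-\frac{m_a}{v}\,y_a\,(h+\zeta_NH)\,\bar\nu_{aR}\,\nu_{\mu L}+{\rm h.c.}
\label{eq:ya}
\end{align}
In appendix~\ref{app:A} we prove that any set of states with masses in $[m_-,m_+]$ satisfies
\begin{align}
\sum_a|y_a|^2\leq\delta K^2\;,\qquad
K=1+\frac{2m_\kappa}{m_-}\,\min\Big\{1,\frac{m_\kappa}{M_L-m_+}\Big\}\;.
\label{eq:bound}
\end{align}
Here $M_L$ is the smallest vectorlike doublet mass and $m_\kappa=\kappa v_N/\sqrt2$. The constant $\kappa$ bounds the operator norms of the two Yukawa matrices that connect vectorlike doublets to neutral singlets. If $M_L\leq m_+$, the minimum is replaced by one. Without vectorlike doublets $K=1$. No expansion in mixing angles is involved, and the bound does not grow with the number of leptons.

Summing over the two conjugate final states, eq.~(\ref{eq:ya}) gives\footnote{This is half the width printed in eq.~(3.1) of ref.~\cite{DLS2}. The normalization can be checked against $\Gamma(h\to\tau\tau)=m_\tau^2m_h/(8\pi v^2)$, which comes from a coupling of the same chiral form.}
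\begin{align}
\Gamma(H\to\nu_a\nu_\mu)=\zeta_N^2|y_a|^2\gamma_a\;,\qquad
\gamma_a=\frac{m_a^2m_H}{8\pi v^2}\Big(1-\frac{m_a^2}{m_H^2}\Big)^2\;.
\label{eq:width}
\end{align}
When doublets are present we use only ${\rm BR}(\nu_4\to W\mu)\leq1$. For singlets, up to a relative correction $\delta$ (see appendix~\ref{app:A}),
\begin{align}
{\rm BR}(\nu_4\to W\mu)\leq B_W=\frac{2f_W}{2f_W+f_Z+f_h}\;.
\label{eq:BW}
\end{align}
With $x_i=m_i^2/m_{\nu_4}^2$, the phase space factors are $f_V=(1-x_V)^2(1+2x_V)$ and $f_h=(1-x_h)^2\theta(1-x_h)$. The function $B_W$ decreases with $m_{\nu_4}$. It equals 0.75 at 120~GeV and 0.71 at 135~GeV.

We normalize rates to the gluon fusion cross section $\sigma_{\rm SM}$ of a SM-like Higgs boson of mass $m_H$:
\begin{align}
r=\frac{\sigma(gg\to H)}{\sigma_{\rm SM}}\,{\rm BR}(H\to\nu_4\nu_\mu)\;,\qquad
R=r\;{\rm BR}(\nu_4\to W\mu)\;.
\end{align}
Thus $R$ plays the role of the free parameter ${\rm BR}(H\to W\ell\nu_\ell)$ of ref.~\cite{DLS1}. That paper converts it into an effective 8~TeV cross section in the $e\mu$ channel,
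\begin{align}
\sigma_{\rm NP}^{WW}=R\,\sigma_{\rm SM}\,{\rm BR}(W\to e\nu)\,A_{\rm NP}\,
\frac{58.7~{\rm pb}}{310.6~{\rm fb}}\;,
\end{align}
with ${\rm BR}(W\to e\nu)=0.106$ and an acceptance $A_{\rm NP}\in[24,29]\%$. We always take the largest acceptance, so that $\sigma_{\rm NP}^{WW}=5.81\,R\,\sigma_{\rm SM}$. The bounds on $R$ do not depend on this conversion.

Like refs.~\cite{DLS1,DLS2}, we consider production through the top loop, $\sigma(gg\to H)=\sigma_{\rm SM}/t^2$. In types I and X this scaling holds for all quark loops. In types II and Y it omits the bottom loop, a correction of roughly 15\% at $t=1$, and $b\bar b\to H$. Bottom-induced production at large $t$ in ${\rm II}_1$ and ${\rm Y}_1$ is a different mechanism, which section~\ref{sec:max} does not cover.

\section{Maximal contributions and constraints from lepton mixing}
\label{sec:max}

Let $F=\Gamma_b+\Gamma_c+\Gamma_\tau+\Gamma_g$ be the sum of the SM-like widths into $b\bar b$, $c\bar c$, $\tau\tau$ and $gg$. We write $F=F_1+F_2$ according to the doublet responsible, with $\Gamma_g$ included in $F_2$. Then
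\begin{align}
\Gamma_H\geq\zeta_N^2|y_4|^2\gamma_4+t^2F_1+F_2/t^2\;.
\end{align}
The resulting bound on $r$ increases with $|y_4|^2$. Defining $G=\gamma_4\,\delta K^2$, eq.~(\ref{eq:bound}) gives, for every $t$,
\begin{align}
r&\leq\frac{G}{t^2\,(G+F_2+t^4F_1)} && (\Phi_N=\Phi_2)\;,\label{eq:r2}\\
r&\leq\frac{t^2G}{F_2+t^4(G+F_1)} && (\Phi_N=\Phi_1)\;.\label{eq:r1}
\end{align}
The same inequalities hold for the rate summed over all heavy neutral leptons if $\gamma_4$ is replaced by the largest $\gamma_a$. Adding leptons therefore gains nothing.

For $m_H\leq250$~GeV, perturbative unitarity and $B_s$ mixing require $t\gtrsim1$ (appendix~\ref{app:B}). We now maximize over $t\geq1$. The factor $K$ depends on $t$ through $v_N$; let $G_1$ be the value of $G$ at $t=1$, where $m_\kappa=\kappa v/2$.

For $\Phi_N=\Phi_2$ we have $d\ln K/d\ln t\leq2\cos^2\beta\leq1$, so $G\leq t^2G_1$. Eq.~(\ref{eq:r2}) then implies
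\begin{align}
r\leq\frac{G_1}{t^2G_1+F_2+t^4F_1}\leq\frac{G_1}{G_1+F}\;.
\end{align}

For $\Phi_N=\Phi_1$, $v_N$ decreases with $t$, so we may replace $G$ by $G_1$ in eq.~(\ref{eq:r1}). The right-hand side then has a single maximum, at $t^4=F_2/(G_1+F_1)$. In types II and Y, $F_1\geq\Gamma_b>F/2$ throughout our mass range, so the largest value for $t\geq1$ is at $t=1$. In type X we have $F_1=\Gamma_\tau$, and in type I we have $F_1=0$. We obtain our main result:
\begin{align}
r&\leq\frac{G_1}{G_1+F} && ({\rm I}_2,\ {\rm II}_2,\ {\rm X}_2,\ {\rm Y}_2,\ {\rm II}_1,\ {\rm Y}_1)\;,\label{eq:six}\\
r&\leq\frac{G_1}{2\sqrt{(F-\Gamma_\tau)(G_1+\Gamma_\tau)}} && ({\rm X}_1)\;,\label{eq:X1}\\
r&\leq\frac12\sqrt{\frac{G_1}{F}} && ({\rm I}_1)\;.\label{eq:I1}
\end{align}
Since $F_2+t^4F_1\geq F$ for $t\geq1$, and $G_1+F\geq2\sqrt{G_1F}$, eq.~(\ref{eq:I1}) holds in all eight models.

For singlets these bounds are sharp. A single singlet has $|y_4|^2=\delta(1-\delta)$. If $H$ and $\nu_4$ have no other decay modes, it saturates eq.~(\ref{eq:BW}) and, at the values of $t$ found above, eqs.~(\ref{eq:six})--(\ref{eq:I1}), up to relative terms of order $\delta$. Direct searches for the scalars can lower the allowed rate further.

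The neutrinophilic model is special because its maximal rate scales as $\sqrt\delta$ rather than $\delta$. The maximum lies at $t=(F/G_1)^{1/4}$, where ${\rm BR}(H\to\nu_4\nu_\mu)=1/2$.

\begin{table}[t]
\centering
\begin{tabular}{ccccccc}
\hline\hline
$m_H$ [GeV] & $m_{\nu_4}$ [GeV] & $\sigma_{\rm SM}$ [pb] & $\Gamma_b$ [MeV] & $\Gamma_\tau$ [MeV] & $F$ [MeV] & $\gamma_4\delta$ [keV]\\
\hline
155 & 135 & 12.7 & 2.78 & 0.32 & 3.89 & 30.3\\
\hline
130 & 120 & 17.9 & 2.42 & 0.27 & 3.20 & 7.5\\
155 & 120 & 12.7 & 2.78 & 0.32 & 3.89 & 65.8\\
175 & 120 & 9.5 & 3.08 & 0.36 & 4.50 & 130\\
200 & 120 & 7.1 & 3.43 & 0.41 & 5.33 & 217\\
250 & 120 & 4.8 & 4.1 & 0.51 & 7.4 & 392\\
\hline\hline
\end{tabular}
\caption{Rounded SM-like widths and 8~TeV cross sections~\cite{YR3}, and $\gamma_4\delta$ for $\delta=2.8\times10^{-4}$. The first row is the reference point of ref.~\cite{DLS1}.}
\label{tab:in}
\end{table}

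\begin{table}[t]
\centering
\begin{tabular}{c|ccc|cc}
\hline\hline
 & \multicolumn{3}{c|}{singlets only} & \multicolumn{2}{c}{with doublets}\\
$(m_H,m_{\nu_4})$ [GeV] & six models & ${\rm X}_1$ & ${\rm I}_1$ & six models & all eight\\
\hline
(155, 135) & 0.55 (0.40) & 0.96 (0.71) & 3.1 (2.3) & 1.2 (0.90) & 5.6 (4.1)\\
\hline
(130, 120) & 0.18 (0.18) & 0.31 (0.33) & 1.8 (1.9) & 0.39 (0.40) & 3.1 (3.2)\\
(155, 120) & 1.2 (0.92) & 2.1 (1.6) & 4.9 (3.6) & 2.7 (2.0) & 8.4 (6.2)\\
(175, 120) & 2.1 (1.2) & 3.4 (1.9) & 6.4 (3.5) & 4.6 (2.5) & 11 (6.0)\\
(200, 120) & 2.9 (1.2) & 4.6 (1.9) & 7.6 (3.1) & 6.3 (2.6) & 13 (5.4)\\
(250, 120) & 3.8 (1.1) & 5.9 (1.6) & 8.6 (2.4) & 8.1 (2.2) & 15 (4.1)\\
\hline\hline
\end{tabular}
\caption{Upper bounds on $R$ in percent and, in parentheses, on $\sigma_{\rm NP}^{WW}$ in pb. The ``six models'' are those of eq.~(\ref{eq:six}). The last two columns assume $\kappa\leq1$ and $M_L\geq1$~TeV, and allow ${\rm BR}(\nu_4\to W\mu)=1$.}
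\label{tab:out}
\end{table}

For numerical results we use the global fit of ref.~\cite{Blennow}. For an arbitrary number of heavy neutrinos it gives $\eta_{\mu\mu}<1.4\times10^{-4}$ at 95\% C.L., that is,
\begin{align}
\delta=2\eta_{\mu\mu}<2.8\times10^{-4}\;.
\label{eq:delta}
\end{align}
For doublets we take $\kappa\leq1$ and $M_L\geq1$~TeV as a benchmark. This gives $K=1.29$ at $m_{\nu_4}=120$~GeV and $K=1.26$ at 135~GeV. The inputs and results are in tables~\ref{tab:in} and~\ref{tab:out}.

The rows with $m_{\nu_4}=120$~GeV cover the whole mass plane. Indeed, $B_W$ and $K$ decrease with $m_{\nu_4}$, and so does $\gamma_4$ above $m_H/\sqrt3$. These rows are therefore the maxima over $m_{\nu_4}\geq120$~GeV when $m_H\leq208$~GeV. At $m_H=250$~GeV they are within 3\% of the maxima. Interpolating in $m_H$, we find
\begin{align}
\sigma_{\rm NP}^{WW}&\lesssim1.2~{\rm pb}\ \ \text{(six models)}, & \sigma_{\rm NP}^{WW}&\lesssim3.7~{\rm pb}\ \ \text{(all eight)} && \text{for singlets},\\
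\sigma_{\rm NP}^{WW}&\lesssim2.6~{\rm pb}\ \ \text{(six models)}, & \sigma_{\rm NP}^{WW}&\lesssim6.3~{\rm pb}\ \ \text{(all eight)} && \text{with doublets}.
\end{align}

All four numbers are below the 10~pb used in ref.~\cite{DLS1} as the limit from $pp\to WW$. We can also compare with the $H\to WW$ limits derived there. They take the form $\sigma_{\rm SM}R\,{\rm BR}(W\to\ell\nu)<\beta_{95}/A$, with $\beta_{95}\geq3.3$~fb and acceptances $A\leq4\%$. They are therefore nowhere stronger than 82~fb, which is 4.5~pb with our conversion. Hence the singlet bounds in all eight models, and the doublet bounds in the six models, are stronger than both collider limits at every point of the plane.

The fit behind eq.~(\ref{eq:delta}) assumes mixing with neutral singlets only. It does not include oblique corrections from the new scalars and doublets. To see how much depends on it, we can use the older and weaker value $\delta=1.5\times10^{-3}$ of ref.~\cite{DLS2}. The singlet maxima then become about 5.6~pb in the six models and 8.5~pb overall, still below 10~pb.

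\section{The reference point and constraints from $H\to\tau\tau$}
\label{sec:ref}

The ATLAS excess was fitted in ref.~\cite{DLS1} with $m_H=155$~GeV, $m_{\nu_4}=135$~GeV and an $e\mu$ rate corresponding to $R=0.16$. In ${\rm II}_2$ with singlets we find $R\leq0.0055$, lower by a factor of 29. The fit actually shared this rate between $\nu_4$ and an identical lepton mixed with the electron. That doubles $G$ and leaves a shortfall of a factor of 15. In the neutrinophilic model the maximum is $R=0.031$, at $t=3.4$. This is almost six times the largest type-II rate, but still five times too small.

Our formulas also show what a contribution of 10~pb would require at this point in ${\rm II}_2$. With singlets, eq.~(\ref{eq:r2}) gives $t\leq0.42$, which more than doubles the $B_s$ mass difference. With doublets and $t\geq1$, eq.~(\ref{eq:six}) gives $K\geq4.5$. This means $\kappa\geq1.9$ for any doublet mass, and $\kappa\geq3.7$ for $M_L\geq1$~TeV. For the range $\kappa\leq0.5$ scanned in refs.~\cite{DLS2,DLS3}, the contribution with $t\geq1$ is at most 2.0~pb whatever the doublet masses.

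There is a second bound that does not involve production at all. Dividing eq.~(\ref{eq:width}) by the $\tau\tau$ width gives
\begin{align}
\frac{\sigma(pp\to H\to\nu_4\nu_\mu)}{\sigma(pp\to H\to\tau\tau)}
\leq\frac{\zeta_N^2}{\zeta_\tau^2}\;\delta K^2\;\frac{m_{\nu_4}^2}{m_\tau^2}
\Big(1-\frac{m_{\nu_4}^2}{m_H^2}\Big)^2\;,
\label{eq:tautau}
\end{align}
where $K$ is evaluated at the actual $v_N$. For $t\geq1$ we have $|\zeta_N|\leq|\zeta_\tau|$ in every model except ${\rm I}_1$ and ${\rm Y}_1$. If the neutral leptons and the $\tau$ couple to the same doublet, the factors $\zeta$ cancel. The bound then holds for any neutral scalar, for any scalar mixing and any number of Higgs doublets (appendix~\ref{app:A}).

For singlets and $|\zeta_N|\leq|\zeta_\tau|$, the ratio is at most 0.094 at the reference point. A 10~pb contribution would then come with a $\tau\tau$ resonance of 26~pb at 8~TeV, about twenty times the rate of the SM Higgs boson.

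At $m_H=200$~GeV the ratio is at most 0.53 for any $m_{\nu_4}$. ATLAS finds $\sigma(gg\to H\to\tau\tau)<240$~fb at 13~TeV for this mass~\cite{ATLAStau}, where $\sigma_{\rm SM}\simeq18$~pb~\cite{DLS3}. In the models with $|\zeta_N|\leq|\zeta_\tau|$ we obtain, for singlets,
\begin{align}
r<0.007\;,\qquad\sigma_{\rm NP}^{WW}<0.22~{\rm pb}\qquad(m_H=200~{\rm GeV})\;.
\end{align}
This is a factor of 45 below the 10~pb limit of ref.~\cite{DLS1}.

\section{Conclusions}
\label{sec:concl}

We have bounded the contribution of $H\to\nu_4\nu_\mu\to W\mu\nu_\mu$ to $pp\to WW$ in every naturally flavor conserving 2HDM with a SM-like light Higgs boson. The bounds, eqs.~(\ref{eq:six})--(\ref{eq:I1}), hold for any number of vectorlike singlets and doublets mixed with the muon, and they are sharp for singlets. With top-induced production and present data, a 10~pb effect is out of reach unless doublets are light or strongly coupled. The largest rate occurs in the neutrinophilic model rather than in type II.

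A larger effect requires a different structure. For independent factors $\zeta_u$ and $\zeta_N$, the arithmetic-geometric mean inequality gives
\begin{align}
r\leq\frac12\,|\zeta_u\zeta_N|\,\sqrt{\frac{G}{\Gamma_g+\Gamma_c}}\;.
\end{align}
With singlets, 10~pb at the reference point then needs $|\zeta_u\zeta_N|\gtrsim2$. With two doublets and $t\geq1$ this product is at most one. Within our other assumptions, one must add a third Higgs doublet or give up natural flavor conservation.

The same formulas apply to mixing with the electron, but the limit on $\delta$ is then ten times weaker~\cite{Blennow}. We have not included the contributions of a light pseudoscalar, of charged lepton cascades, or of decays to light sterile neutrinos.

\appendix

\section{Detailed derivation of the bound on the Higgs couplings}
\label{app:A}

With $n$ vectorlike doublets there are $n+1$ left-handed and $n$ right-handed doublets. Listing doublets first and singlets second, the neutral mass term is $-\bar\psi_RM\psi_L+{\rm h.c.}$, with
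\begin{align}
M=\begin{pmatrix}M_D&\bar C\\ C&M_S\end{pmatrix}\;,\qquad
M_Y=\begin{pmatrix}0&\bar C\\ C&0\end{pmatrix}\;.
\end{align}
The blocks $M_D$ and $M_S$ are gauge invariant masses, and $M_Y$ is the part proportional to $v_N$. Only $\Phi_N$ contributes to $M_Y$, so the neutral CP-even scalars couple through $(h+\zeta_NH)M_Y/v$.

We choose the left-handed doublets so that $M_D=(0,M_V)$, and write $C=(C_0,C_V)$ accordingly. The smallest singular value of $M_V$ is $M_L$, and $\|C_V\|,\|\bar C\|\leq m_\kappa$.

Let $u=(d,s)$ be the unit vector of the massless neutrino. Let $u_a=(d_a,s_a)$ and $w_a=(p_a,q_a)$ be the left- and right-handed unit vectors of $\nu_a$. They satisfy
\begin{align}
Mu=0\;,\qquad Mu_a=m_aw_a\;,\qquad M^\dagger w_a=m_au_a\;.
\label{eq:svd}
\end{align}
Let $d_\mu$ be the doublet part of the left-handed muon. For any charged lepton mixing $|d_\mu|\leq1$. Since $1-\delta=|d^\dagger d_\mu|^2\leq|d|^2$, we have
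\begin{align}
|s|^2\leq\delta\;.
\label{eq:s}
\end{align}

The coupling in eq.~(\ref{eq:ya}) is $m_ay_a=w_a^\dagger M_Yu=p_a^\dagger\bar Cs+q_a^\dagger Cd$. The singlet components of the first and third relations in eq.~(\ref{eq:svd}) read
\begin{align}
Cd=-M_Ss\;,\qquad p_a^\dagger\bar C+q_a^\dagger M_S=m_as_a^\dagger\;.
\end{align}
Hence $q_a^\dagger Cd=-m_as_a^\dagger s+p_a^\dagger\bar Cs$, and we obtain the exact identity
\begin{align}
y_a=-s_a^\dagger s+\frac{2}{m_a}\,p_a^\dagger\bar Cs\;.
\label{eq:identity}
\end{align}

We bound the two terms as vectors in the index $a$. The vectors $u$ and $u_a$ form an orthonormal basis. Expanding $(0,s)$ in this basis gives
\begin{align}
\sum_{{\rm all}\ a}|s_a^\dagger s|^2=|s|^2-|s|^4\;,
\end{align}
so the first term has norm at most $|s|$.

For the second term, take the states with masses in $[m_-,m_+]$. Let $P$, $Q$ and $S$ be the matrices with columns $p_a$, $q_a$ and $s_a$. Let $V$ contain the last $n$ components of the $d_a$, and let $\hat m={\rm diag}(m_a)$. Each of $P,Q,S,V$ is a block of a unitary matrix and has norm at most one. The second term of eq.~(\ref{eq:identity}) has norm at most $2m_\kappa\|P\|\,|s|/m_-$.

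The vectorlike doublet components of eq.~(\ref{eq:svd}) are
\begin{align}
M_VV+\bar CS=P\hat m\;,\qquad M_V^\dagger P+C_V^\dagger Q=V\hat m\;.
\end{align}
They imply $M_L\|V\|\leq m_\kappa+m_+\|P\|$ and $M_L\|P\|\leq m_\kappa+m_+\|V\|$. If $M_L>m_+$, the larger of $\|P\|$ and $\|V\|$ is therefore at most $m_\kappa/(M_L-m_+)$. The triangle inequality and eq.~(\ref{eq:s}) now give eq.~(\ref{eq:bound}).

The factor $K$ cannot be dropped. Take one doublet and one singlet with $C_V=\bar C=m_\kappa$, small $C_0$ and no charged lepton mixing. Choose $M_S$ so that the light eigenvalue is $+m_{\nu_4}$. Then $(p_4,s_4)=(-\sin\phi,\cos\phi)$, with $\tan\phi=m_\kappa/(M_L-m_{\nu_4})$. Eq.~(\ref{eq:identity}) gives $|y_4|=|s|K\cos\phi$, while $\delta=|s|^2(1+m_\kappa^2/M_L^2)$. For heavy doublets the bound is thus saturated up to terms of order $m_\kappa^2/M_L^2$.

Consider next a general neutral scalar whose component along $\Phi_N^0$ is the complex number $c$. The blocks $C$ and $\bar C$ multiply conjugate fields. Up to $c\leftrightarrow c^*$ and a common normalization, the coupling is therefore $-c\,s_a^\dagger s+2\,{\rm Re}(c)\,p_a^\dagger\bar Cs/m_a$. Its norm is at most $|c|K\sqrt\delta$. If the $\tau$ couples to the same doublet, its width is proportional to $|c|^2$ with the same normalization. This proves the general form of eq.~(\ref{eq:tautau}).

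Finally, for $n=0$ the quantities $d$, $d_a$ and $d_\mu$ are numbers, and orthogonality gives $y_4=d_4^*d$. The $Z-\nu_4-\nu_\mu$ coupling is governed by the same number. The $W-\nu_4-\mu$ coupling is left-handed and proportional to $d_4^*d_\mu$. The widths into $W\mu$, $Z\nu_\mu$ and $h\nu_\mu$ are thus in the ratio
\begin{align}
2|d_\mu|^2f_W\;:\;|d|^2f_Z\;:\;|d|^2f_h\;.
\end{align}
Since $|d_\mu|^2/|d|^2\leq1/(1-\delta)$, eq.~(\ref{eq:BW}) follows.

\section{Lower bound on $\tan\beta$}
\label{app:B}

Combining unitarity with meson mixing is a standard way to limit $\tan\beta$; see for example ref.~\cite{Das}. We give a short version that does not use the $T$ parameter, to which the new leptons contribute.

For the CP-conserving potential with a softly broken $Z_2$ symmetry~\cite{Branco}, define $\bar m^2=m_{12}^2/(\sin\beta\cos\beta)$. When $h$ is SM-like,
\begin{align}
\lambda_{1,2}\,v^2=m_h^2+(m_H^2-\bar m^2)\,t^{\pm2}\;,\qquad
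\lambda_3v^2=m_h^2-m_H^2+2m_{H^\pm}^2-\bar m^2\;.
\end{align}
Stability requires $\lambda_{1,2}>0$, and hence $\bar m^2<m_H^2+m_h^2$. Tree-level unitarity~\cite{KKT} requires
\begin{align}
\lambda_3-\lambda_4\leq8\pi\;,\qquad
\tfrac32(\lambda_1+\lambda_2)+\sqrt{\tfrac94(\lambda_1-\lambda_2)^2+(2\lambda_3+\lambda_4)^2}\leq8\pi\;.
\end{align}
The second condition implies $2\lambda_3+\lambda_4\leq8\pi$. Adding the first gives $\lambda_3\leq16\pi/3$. For $m_H\leq250$~GeV it follows that
\begin{align}
m_{H^\pm}^2\leq\frac{8\pi}{3}v^2+m_H^2\leq(755~{\rm GeV})^2\;.
\end{align}

At leading order the $B_s$ mass difference is proportional to the top box function~\cite{boxes}. Neglecting the bottom Yukawa coupling, which is irrelevant for $t\lesssim1$, it can be written as
\begin{align}
S=x^2\int_0^\infty\frac{dk}{(k+x)^2}
\left[\frac{1}{(k+1)^2}+\frac{2k\Delta}{k+1}+\frac{k^2\Delta^2}{4}\right],\qquad
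\Delta=\frac{1}{k+1}+\frac{t^{-2}}{k+z}\;,
\end{align}
where $x=\bar m_t^2/m_W^2$ and $z=m_{H^\pm}^2/m_W^2$. The integrand decreases with $z$. For $\bar m_t=163$~GeV and $m_{H^\pm}=755$~GeV, the elementary integrals give $S=2.31+0.266/t^2+0.039/t^4$. Therefore
\begin{align}
\frac{\Delta M_s}{\Delta M_s^{\rm SM}}\geq1+\frac{0.115}{t^2}+\frac{0.017}{t^4}\;.
\end{align}
The right-hand side is 1.13 at $t=1$, 1.31 at $t=0.7$ and 2.2 at $t=0.42$.

The measured value, $17.765~{\rm ps}^{-1}$, and the SM prediction, $(18.23\pm0.63)~{\rm ps}^{-1}$~\cite{Albrecht}, give a ratio of $0.97\pm0.03$. Taken at face value, this already excludes $t=1$. To leave room for QCD corrections to the charged Higgs term and for the uncertainty in $|V_{cb}|$, we impose only $t\geq1$. Eqs.~(\ref{eq:r2}) and~(\ref{eq:r1}) remain valid for smaller $t$.

\end{document}
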